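# Faithful TQFTs exist only in dimensions one and two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gajović, Petrić and Telebaković Onić constructed a faithful 2-dimensional TQFT and asked whether faithful TQFTs exist in higher dimensions. We prove that a faithful $n$-dimensional TQFT over a field $k$ exists if and only if $n\le 2$ and $\operatorname{char}k=0$. For $n=2$ we lower the dimension of the Frobenius algebra from 15 to the optimal value 2. For every $n\ge3$ we give arbitrarily large explicit families of closed $n$-manifolds, with pairwise non-isomorphic fundamental groups, that no TQFT in characteristic zero can distinguish. No semisimplicity, unitarity or extendability is assumed. The main step in dimension three is a congruence subgroup theorem proved directly from Atiyah's axioms.

## 1. Introduction

All manifolds are smooth, compact and oriented. Let $\mathrm{Cob}_n$ be the category of closed $(n-1)$-manifolds and diffeomorphism classes of cobordisms. An *$n$-TQFT over $k$* is a symmetric monoidal functor $Z\colon\mathrm{Cob}_n\to\mathrm{Vect}_k$. It is *faithful* if it is injective on each set of morphisms. We write $M_f$ for the mapping torus of $f$.

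### Previous results

Faithful 1-TQFTs exist in characteristic zero, by work of Došen–Petrić and Telebaković Onić (see [GPT, §1]). The main theorem of [GPT] is that the 15-dimensional Frobenius algebra $\mathbb Q[\mathbb Z_5]\otimes Z(\mathbb Q[S_3])$ gives a faithful 2-TQFT. That paper asks about $n\ge3$. Đorđević, Kosanović, Nikolić and Petrić [DKNP] record the case $n=3$ as open and study TQFTs on subcategories of $\mathrm{Cob}_3$.

The negative results known to us concern special theories or special dimensions.

* Funar [F] found arbitrarily large families of torus bundles with the same Turaev–Viro invariants, and pairs with the same Reshetikhin–Turaev invariants. He used the congruence subgroup property of modular tensor categories, which is due to Ng–Schauenburg [NS] and was sharpened by Dong–Lin–Ng [DLN].
* Semisimple even-dimensional TQFTs do not distinguish stably diffeomorphic manifolds (Reutter, and Reutter–Schommer-Pries [RS]). Novey [N] showed that "ordinary" TQFTs, which satisfy a stronger semisimplicity condition, do not detect homotopy type in dimensions $\ge5$.
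* Gripaios and Randal-Williams showed that TQFTs do not distinguish homotopy $(4j-1)$-spheres that bound parallelizable manifolds (see [N, §1.1]). This excludes faithful TQFTs for $n=7,11,15,\dots$.

### New results

**Theorem A.** *Let $n\ge1$ and let $k$ be a field. A faithful $n$-TQFT over $k$ exists if and only if $n\le2$ and $\operatorname{char}k=0$. In characteristic zero, a faithful 2-TQFT with $\dim Z(S^1)=r$ exists if and only if $r\ge2$.*

For $n\ge3$, even all TQFTs taken together fail to be a complete invariant. Let $Q$ be a product of $s\ge1$ distinct primes congruent to $1$ modulo $4$. For each of the $2^{s-1}$ positive divisors $d$ of $Q$ with $d^2<Q$, put

$$
A_d=\begin{pmatrix}1&d^2\\ Q^2/d^2&1+Q^2\end{pmatrix},\qquad
X_d^n=\begin{cases}M_{A_d}\,\#\,(S^2\times S^1),&n=3,\\ M_{A_d}\times T^{n-3},&n\ge4.\end{cases}
$$

For $n\ge4$ we orient $X_d^n$ as the mapping torus of $A_d\oplus I_{n-3}$ acting on $T^{n-1}$.

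**Theorem B.** *Fix $n\ge3$ and $Q$. The manifolds $X_d^n$ have pairwise non-isomorphic fundamental groups. For every $n$-TQFT $Z$ over a field of characteristic zero, $Z(X_d^n)$ is independent of $d$.*

For example, $Q=65$ gives the monodromies $\left(\begin{smallmatrix}1&1\\4225&4226\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&25\\169&4226\end{smallmatrix}\right)$.

It is suggested in [GPT] that a negative answer would call for other target categories. The next theorem excludes every linear target with finite-dimensional morphism spaces, even if monoidality is dropped.

**Theorem C.** *Let $k$ be any field and $\mathcal C$ a $k$-linear category with finite-dimensional morphism spaces. Let $F\colon\mathrm{Cob}_n\to\mathcal C$ be any functor.*

1. *If $n=3$, then $F$ takes a single value on some infinite family of closed connected 3-manifolds with pairwise non-isomorphic first homology groups.*
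2. *If $n\ge4$, then $F(X_d^n)$ is independent of $d$.*

The hardest part of the paper is Theorem B for $n=3$. It rests on the following version of the congruence theorem of [NS, DLN], in which no tensor category is given. Let $\Gamma(N)$ be the kernel of $SL_2(\mathbb Z)\to SL_2(\mathbb Z/N)$.

**Theorem D.** *Let $Z$ be a 3-TQFT over a field of characteristic zero such that the algebra $Z(S^2)$ is semisimple. Then the algebra $Z(T^2)$ is semisimple, and the representation of $SL_2(\mathbb Z)$ on $Z(T^2)$ is trivial on some $\Gamma(N)$.*

For these theories the torus bundles $M_{A_d}$ themselves are indistinguishable. The summand $S^2\times S^1$ in Theorem B is used only when $Z(S^2)$ is not semisimple. Our results do not decide whether mapping class groups of surfaces are linear.

### Standard facts

The spaces $Z(\Sigma)$ are finite-dimensional. An orientation-preserving diffeomorphism $f$ of $\Sigma$ acts on $Z(\Sigma)$ through its mapping cylinder, and $Z(f)$ depends only on the isotopy class of $f$. Gluing the two ends of a cobordism $W\colon\Sigma\to\Sigma$ gives a closed manifold with invariant $\operatorname{tr}Z(W)$. In particular,

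$$Z(M_f)=\operatorname{tr}Z(f),\qquad Z(\Sigma\times S^1)=\dim Z(\Sigma)\cdot1_k.\tag{1}$$

Two-dimensional TQFTs correspond to commutative Frobenius algebras [K]. If $\varepsilon$ is the counit and $h$ the handle element, the closed surface $\Sigma_g$ of genus $g$ has invariant $\varepsilon(h^g)$. If the algebra has a basis of orthogonal idempotents $e_i$, then

$$\varepsilon(e_i)\ne0,\qquad \Delta(e_i)=\varepsilon(e_i)^{-1}e_i\otimes e_i,\qquad h=\sum_i\varepsilon(e_i)^{-1}e_i.\tag{2}$$

## 2. Dimension two

The use of Zsigmondy's theorem and the reduction to closed surfaces both follow [GPT].

**Proposition 2.1.** *Let $\operatorname{char}k=0$ and $r\ge2$. Let $q>r$ be a prime with $q\equiv1\pmod4$. The Frobenius algebra $k^r$ with $\varepsilon(e_i)=q^{-i}$, $0\le i<r$, defines a faithful 2-TQFT.*

*Proof.* By (2), $\alpha_g:=Z(\Sigma_g)=\sum_iq^{i(g-1)}$. Thus

$$\alpha_0=q^{1-r}\alpha_2,\qquad\alpha_1=r,\qquad\alpha_{j+1}=\frac{q^{rj}-1}{q^j-1}\quad(j\ge1).$$

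Since $q>2$ and $q+1$ is not a power of $2$, Zsigmondy's theorem [Z] gives, for each $j\ge1$, a prime $p_j$ modulo which $q$ has order exactly $rj$. Then $p_j>r$. So $p_j$ divides $\alpha_{j+1}$ and divides none of $\alpha_1,\dots,\alpha_j$.

Consider a finite relation $\prod_g\alpha_g^{n_g}=1$ with $n_g\in\mathbb Z$. The $q$-adic valuation gives $n_0=0$. The primes $p_j$, taken in decreasing order of $j$, give $n_g=0$ for $g\ge2$. Then $n_1=0$. Hence $Z$ distinguishes all closed surfaces, connected or not.

Now let $K\ne L$ be cobordisms with the same source and target. Number their boundary circles $1,2,\dots$, and choose an integer $a$ larger than the genus of every component of $K$ and $L$. Cap the $i$-th circle with a surface of genus $2^ia$. A component of genus $g$ with set of boundary circles $I$ becomes a closed surface of genus $g+a\sum_{i\in I}2^i$, and this number determines $g$ and $I$. By the classification of surfaces, the two capped surfaces are different. Therefore $Z(K)\ne Z(L)$. ∎

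For example, $\mathbb Q\times\mathbb Q$ with $\varepsilon(v,w)=v+w/5$ is faithful.

*Proof of Theorem A, given Theorem C and Lemma 3.2.* If $Z$ is faithful, it distinguishes the disjoint unions of different numbers of copies of $S^{n-1}\times S^1$. By (1), the powers of $\dim Z(S^{n-1})\cdot1_k$ are then distinct. This forces $\operatorname{char}k=0$ and $\dim Z(S^{n-1})\ge2$.

Proposition 2.1 gives existence for $n=2$. Composing with the faithful functor $-\times S^1\colon\mathrm{Cob}_1\to\mathrm{Cob}_2$ recovers the known case $n=1$. Theorem C and Lemma 3.2 exclude $n\ge3$. ∎

## 3. The matrices $A_d$

Stebe [St] found non-conjugate elements of $SL_2(\mathbb Z)$ that are conjugate modulo every integer. Our matrices are a variant of the examples in [F]. Write

$$x(a)=\begin{pmatrix}1&a\\0&1\end{pmatrix},\qquad y(b)=\begin{pmatrix}1&0\\b&1\end{pmatrix},\qquad A(a,b)=y(b)x(a),$$

so that $A_d=A(d^2,Q^2/d^2)$.

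**Lemma 3.1.** *For every $N$, the matrices $A_d$ are all conjugate in $SL_2(\mathbb Z/N)$.*

*Proof.* By the Chinese remainder theorem we may assume that $N$ is a power of a prime $p$. For a unit $u$, conjugation by $\operatorname{diag}(u^{-1},u)$ takes $A(u^2,b)$ to $A(1,u^2b)$. If $p\nmid d$, this takes $A_d$ to $A_1$.

Conjugation by $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ takes $A(a,b)$ to $x(-b)y(-a)$, which is conjugate to $A(-b,-a)$. So $A_d$ is conjugate to $A(-Q^2/d^2,-d^2)$. If $p\mid d$, then $Q/d$ is a unit and $-1$ is a square modulo $N$. Hence $-Q^2/d^2$ is the square of a unit, and the first step again leads to $A_1$. ∎

**Lemma 3.2.** *For fixed $n\ge3$ and $Q$, the groups $\pi_1X_d^n$ are pairwise non-isomorphic.*

*Proof.* Let $G_d=\pi_1M_{A_d}=\mathbb Z^2\rtimes_{A_d}\mathbb Z$. This group is solvable, torsion-free and non-cyclic, so it is freely indecomposable. Its centre is trivial because $A_d$ is hyperbolic. It can therefore be recovered from $G_d*\mathbb Z$ by uniqueness of the free product decomposition, and from $G_d\times\mathbb Z^{n-3}$ by dividing by the centre.

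Since $\det(A_d-I)\ne0$, the subgroup $\mathbb Z^2$ is the kernel of $G_d\to H_1(G_d)/\text{torsion}$. So $G_d$ determines $A_d$ up to inversion and $GL_2(\mathbb Z)$-conjugacy. It therefore determines

$$\mu(A_d)=\min_{0\ne v\in\mathbb Z^2}|\det(v,A_dv)|.$$

We show that $\mu(A(a,b))=\min(a,b)$ for $a,b>0$. This gives $\mu(A_d)=d^2$ and finishes the proof.

For $v=(X,Y)$ the determinant is

$$\Phi(X,Y)=bX(X+aY)-aY^2=bX^2+aY(bX-Y).$$

We have $\Phi(1,0)=b$ and $\Phi(0,1)=-a$. The form is invariant under $X\mapsto-X-aY$ and under $Y\mapsto bX-Y$. Suppose that $|\Phi(v)|<\min(a,b)$ for some $v\ne0$, and take $|X|+|Y|$ minimal. Then $XY\ne0$, and we may assume $X>0$.

If $Y>0$, minimality gives $|bX-Y|\ge Y$, so $bX-Y>0$ and $\Phi\ge b$. If $Y<0$, it gives $|X+aY|\ge X$, so $X+aY<0$ and $\Phi\le-a$. Both cases are contradictions. ∎

## 4. Arbitrary linear functors: proof of Theorem C

Let a group $G$ act on a closed $(n-1)$-manifold $\Sigma$ by orientation-preserving mapping classes. In $\mathrm{Cob}_n$ we have

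$$M_g=\mathrm{ev}\circ(g\sqcup\mathrm{id}_{\overline\Sigma})\circ\mathrm{coev},$$

where ev and coev are bent cylinders. Put $\pi(g)=F(g\sqcup\mathrm{id}_{\overline\Sigma})$, and let $\mathcal A$ be the finite-dimensional algebra spanned by $\pi(G)$. For a linear functional $\lambda$ on $\operatorname{End}F(\varnothing)$, define

$$\varphi\colon\mathcal A\to k,\qquad\varphi(a)=\lambda\big(F(\mathrm{ev})\circ a\circ F(\mathrm{coev})\big).$$

Then $\varphi(\pi(g))=\lambda(F(M_g))$. Since $M_{gg'}\cong M_{g'g}$, the functional $\varphi$ is a *trace*: $\varphi(ab)=\varphi(ba)$ for all $a,b\in\mathcal A$.

### The case $n\ge4$

We use Malcev's method of reduction to finite fields. Take $\Sigma=T^{n-1}$, $G=SL_{n-1}(\mathbb Z)$ and $g_d=A_d\oplus I_{n-3}$. Suppose that for some $\lambda$ and $d$,

$$\delta=\varphi(\pi(g_d))-\varphi(\pi(g_1))\ne0.$$

Choose a basis of $\mathcal A$. Then $\varphi(\pi(g))=w^{\mathsf T}R(g)v$, where $R(g)$ is the matrix of left multiplication by $\pi(g)$ and $v,w$ are fixed vectors. Since $G$ is finitely generated, one finitely generated subring of $k$ contains $\delta^{-1}$ and all entries of $v$, $w$ and the $R(g)$. Reduce modulo a maximal ideal of this ring. The residue field is finite, and $\delta$ remains nonzero.

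The reduced representation has finite image. The congruence subgroup theorem [BLS, M] says that for $m\ge3$ every finite-index subgroup of $SL_m(\mathbb Z)$ contains a principal congruence subgroup. So the reduction of $\varphi\circ\pi$ is a class function on some $SL_{n-1}(\mathbb Z/N)$. By Lemma 3.1 it agrees on $g_d$ and $g_1$, a contradiction. ∎

### The case $n=3$

Part (a) of the next lemma is the standard argument that Dehn twists act quasi-unipotently; compare [AS].

**Lemma 4.1.** *Let $G$ be a perfect group and $z$ a central element.*

*(a) In every finite-dimensional representation of $G$, the eigenvalues of $z$ are roots of unity.*

*(b) Let $\pi\colon G\to\mathcal A^\times$ be a homomorphism whose image spans the finite-dimensional algebra $\mathcal A$. There is $N\ge1$ such that $\varphi(\pi(z)^{Nj})=\varphi(1)$ for all $j\in\mathbb Z$ and all traces $\varphi$ on $\mathcal A$.*

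*Proof.* We may assume that $k$ is algebraically closed.

(a) A generalized eigenspace of $z$, with eigenvalue $\xi$ and dimension $e$, is $G$-invariant. The determinant on it is trivial because $G$ is perfect. Hence $\xi^e=1$.

(b) By (a), some power $u=\pi(z)^N$ is unipotent. In positive characteristic $u$ has finite order, and we enlarge $N$ to make $u=1$.

Suppose that $\operatorname{char}k=0$, and let $J$ be the radical of $\mathcal A$. The central nilpotent element $u-1$ lies in $J$. Put $X=\log u$, which is also central and nilpotent.

By Wedderburn's principal theorem, $\mathcal A=\mathcal S\oplus J$ for a semisimple subalgebra $\mathcal S$. Every unit is uniquely of the form $(1+w)s$ with $w\in J$ and $s\in\mathcal S^\times$. For any trace $\tau$, the map

$$(1+w)s\longmapsto\tau(\log(1+w))$$

is a homomorphism $\mathcal A^\times\to(k,+)$. Indeed, $\tau$ is invariant under conjugation, and by the Baker–Campbell–Hausdorff formula $\log$ is additive on $1+J$ modulo linear combinations of commutators. This homomorphism vanishes on the perfect group $\pi(G)$. Hence $\tau(X)=0$.

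For $i\ge1$, the functional $\tau(a)=\varphi(X^{i-1}a)$ is a trace, since $X$ is central. Therefore $\varphi(X^i)=0$ for all $i\ge1$, and $\varphi(u^j)=\varphi(\exp jX)=\varphi(1)$. ∎

Let $z$ be the Dehn twist about a nonseparating curve in $\Sigma_4$. The complement of an annular neighbourhood of the curve has genus 3 and two boundary circles. Its mapping class group, with the boundary fixed pointwise, is perfect, as is the case in every genus $\ge3$ [FM, Theorem 5.2]. The image $G$ of this group in the mapping class group of $\Sigma_4$ is perfect and contains $z$ as a central element.

By Lemma 4.1(b), $F(M_{z^{Nj}})$ is independent of $j$. On the other hand, $H_1(M_{z^{Nj}})\cong\mathbb Z^8\oplus\mathbb Z/Nj$ for $j\ge1$. This completes the proof of Theorem C, and with it Theorem A. ∎

## 5. Labelled links

In Sections 5–7, $k$ is algebraically closed of characteristic zero, and $Z$ is a 3-TQFT with $\dim Z(S^2)=1$.

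Let $S^1=\mathbb R/\mathbb Z$ and $T=S^1\times S^1$. The functor $B\mapsto Z(B\times S^1)$ is a 2-TQFT. It makes $V=Z(T)$ a commutative Frobenius algebra, with unit $1=Z(D^2\times S^1)$ and counit $\varepsilon$. We denote oriented essential simple curves on $T$ by primitive vectors $(m,a)\in\mathbb Z^2$. The fibre of $B\times S^1$ is $t=(0,1)$. Let $\rho$ be the representation of $SL_2(\mathbb Z)$ on $V$.

A *labelled link* in a cobordism $W$ is a framed oriented link $\Lambda$ in its interior, with an element of $V$ attached to each component. The framing and the orientations identify a neighbourhood of each component with $D^2\times S^1$. Remove these neighbourhoods, regard the new tori as incoming boundary, apply $Z$, and insert the labels. Call the result $Z(W;\Lambda)$. It is multilinear in the labels and compatible with diffeomorphisms and gluing. A component labelled $1$ can be erased. We use two further rules.

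**Fusion rule.** Suppose that two components cobound an embedded annulus which misses the other components, induces their framings, and makes them parallel as oriented curves. Then they can be replaced by one component carrying the product of their labels. This holds because their exterior in a neighbourhood of the annulus is a pair of pants times $S^1$.

**Sphere rule.** The number $\zeta=Z(S^3)$ is nonzero, since it is the counit of the one-dimensional Frobenius algebra $Z(S^2)$ evaluated at $1$. The cobordism $S^2\to\varnothing\to S^2$ formed by two balls acts as $\zeta\cdot\mathrm{id}$. So cutting $W$ along a sphere disjoint from $\Lambda$ and capping with two balls multiplies $Z(W;\Lambda)$ by $\zeta$.

For an oriented simple closed curve $\gamma$ on a closed surface $\Sigma$, and for $v\in V$, define

$$O_\gamma(v)=Z\big(\Sigma\times[0,1];\ \gamma\times\{\tfrac12\}\big)\in\operatorname{End}Z(\Sigma),$$

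where the curve has the surface framing and the label $v$. By the fusion rule, $O_\gamma$ is an algebra homomorphism. Operators of disjoint curves commute, and

$$Z(f)\,O_\gamma(v)\,Z(f)^{-1}=O_{f(\gamma)}(v).\tag{3}$$

On the torus, $O_t(v)$ is multiplication by $v$.

If two surfaces in a 3-manifold meet transversally along a curve, they induce the same framing on it. We use this in both of the next two sections.

## 6. The algebra $V$ is semisimple

The following proof is a topological adaptation of an idea of Etingof and Penneys [EP]. They compare factorial and exponential growth to show that nilpotent endomorphisms have trace zero in braided categories of moderate growth.

**Proposition 6.1.** *The algebra $V$ is semisimple.*

*Proof.* By (1), $\dim Z(\Sigma_g)=\varepsilon(h^g)$, where $h\in V$ is the handle element. This sequence of integers satisfies a monic linear recurrence over $k$. Applying a $\mathbb Q$-linear map $k\to\mathbb Q$ that fixes $1$ gives a monic recurrence over $\mathbb Q$. So there is a real constant $C$ with

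$$\dim Z(\Sigma_g)\le C^{g+1}\quad\text{for all }g.\tag{4}$$

Suppose that $V$ is not semisimple. Choose $w\ne0$ with $w^2=0$, and then $w'$ with $\varepsilon(ww')\ne0$. The element $v=ww'$ satisfies

$$v^2=0,\qquad\varepsilon(v)\ne0.$$

Fix $r\ge1$ and $2r$ disjoint discs in $\partial D^3$, centred at $p_1,\dots,p_r,q_1,\dots,q_r$. Let $S$ be the complement of their interiors. Its double $\Sigma$ has genus $2r-1$. Let $c_i\subset\Sigma$ be the oriented boundary of the disc around $p_i$.

For each permutation $\sigma$ of $\{1,\dots,r\}$, choose a trivial tangle $\alpha_\sigma\subset D^3$ whose arcs join $p_i$ to $q_{\sigma(i)}$. Here *trivial* means the image of $r$ parallel unknotted arcs under a diffeomorphism of $D^3$. The boundary of the exterior of $\alpha_\sigma$ consists of $S$ and $r$ annuli. Double the exterior along these annuli. This gives a 3-manifold $W_\sigma$ with boundary $\Sigma$.

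Consider the $r!\times r!$ matrix

$$H_{\tau\sigma}=Z(\overline{W_\tau})\circ O_{c_1}(v)\cdots O_{c_r}(v)\circ Z(W_\sigma)\in k.$$

Its rank is at most $\dim Z(\Sigma)$. The closed manifold $W_\sigma\cup_\Sigma\overline{W_\tau}$ is the double of the exterior of the link $\alpha_\sigma\cup\overline{\alpha_\tau}\subset S^3$. Orient this link so that it enters the first ball at every $p_i$. The curves $c_i$ are then coherently oriented meridians. They lie on the tori along which we double, and they carry the framings of these tori.

If $\sigma\ne\tau$, some component of the link passes through at least two of the $p_i$, because the components correspond to the cycles of $\tau^{-1}\sigma$. Two consecutive curves $c_i$ on its torus fuse to a curve labelled $v^2=0$. Hence $H_{\tau\sigma}=0$.

If $\sigma=\tau$, the link is an $r$-component unlink with one $c_i$ on each component. Split it by $r-1$ disjoint spheres, and apply the sphere rule to both copies of these spheres in the double. We obtain $r$ copies of the double of the unknot exterior. Each is $S^2\times S^1$ with one product-framed fibre labelled $v$, and has value $\varepsilon(v)$. Thus

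$$H_{\sigma\sigma}=\zeta^{-2(r-1)}\varepsilon(v)^r\ne0.$$

So $\dim Z(\Sigma_{2r-1})\ge r!$ for every $r$. This contradicts (4). ∎

## 7. The congruence property

Let $e_j$ be the primitive idempotents of $V$. By Proposition 6.1 they form a basis, and all matrices below refer to this basis. Let $E_j=O_t(e_j)$ be the $j$-th diagonal matrix unit. For primitive $\gamma\in\mathbb Z^2$ put $P_{\gamma,j}=O_\gamma(e_j)$. By (3),

$$P_{g\gamma,j}=\rho(g)P_{\gamma,j}\rho(g)^{-1}\qquad(g\in SL_2(\mathbb Z)).\tag{5}$$

In particular, each $P_{\gamma,j}$ is an idempotent of rank one.

**Lemma 7.1.** *The matrix $\rho(y(1))$ is diagonal and has finite order.*

*Proof.* Since $y(1)$ fixes $t$, the matrix commutes with every $E_j$, so it is diagonal.

The map $y(1)$ is isotopic to a Dehn twist. Attach three 1-handles to the top of $T\times[0,1]$, away from the twisting annulus. This gives a cobordism $W\colon T\to\Sigma_4$. The map $Z(W)$ intertwines $\rho(y(1))$ with the action of a nonseparating Dehn twist of $\Sigma_4$. It is injective, because attaching cancelling 2-handles gives a left inverse to $W$. By Lemma 4.1(a), applied to the group $G$ at the end of Section 4, the eigenvalues of $\rho(y(1))$ are roots of unity. ∎

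Fix a positive multiple $N$ of $12$ with $\rho(y(N))=1$. Then also $\rho(x(N))=1$, since $x(1)$ is conjugate to $y(-1)$. We have $y(1)(m,a)=(m,a+m)$ and $x(m)t=(m,1)$. So (5) and Lemma 7.1 give two facts.

**(P1)** The set of positions of the nonzero entries of $P_{(m,a),j}$ depends only on $m$, $j$ and $a\bmod m$.

**(P2)** If $N\mid m$ and $a\equiv1\pmod m$, then $P_{(m,a),j}=E_j$.

The key step replaces the modulus $m$ in (P2) by $N$. Galois conjugation of traces of finite-order operators is also central to [NS]. Here the operators are deck transformations of closed surfaces.

**Lemma 7.2.** *Let $m>0$, $N\mid m$, $\gcd(a,m)=1$ and $a\equiv1\pmod N$. Then $P_{(m,a),j}=E_j$ for every $j$.*

*Proof.* Fix indices $j,p,q$. We show that the $(q,p)$ entry of $P_{(m,a),j}$ vanishes if and only if that of $P_{(m,1),j}$ does.

*Step 1: a cyclic cover.* Let $B_1$ and $B_2$ be connected surfaces of genus one with $m$ boundary circles each. Glue them to form a closed surface $B$. Let $c_1,\dots,c_m$ be the common circles, oriented as $\partial B_1$. Choose an oriented nonseparating simple curve $\gamma_\nu$ inside $B_\nu$, for $\nu=1,2$.

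The classes $c_1,\dots,c_{m-1},\gamma_1,\gamma_2$ are part of a basis of $H_1(B)$, and $\sum c_i=0$. So there is a homomorphism

$$\psi\colon H_1(B)\to\tfrac1m\mathbb Z/\mathbb Z,\qquad\psi(c_i)=\tfrac1m\ \ (1\le i\le m),\qquad\psi(\gamma_1)=\psi(\gamma_2)=\tfrac1N.$$

Let $\Sigma\to B$ be the associated $m$-fold cyclic cover, and let $f$ be the deck transformation corresponding to $1/m$.

Let $\Lambda\subset\Sigma$ be the preimage of all the curves $c_i$ and $\gamma_\nu$, with the lifted orientations. Label the components over the $c_i$ by $e_j$, those over $\gamma_1$ by $e_p$, and those over $\gamma_2$ by $e_q$. Let $\Pi\in\operatorname{End}Z(\Sigma)$ be the product of the corresponding curve operators. It is an idempotent, and by (3) it commutes with $Z(f)$.

The eigenvalues $\xi_i$ of $Z(f)$ on the image of $\Pi$ are $m$-th roots of unity. If $\gcd(\ell,m)=1$, then $\sum\xi_i^\ell$ is a Galois conjugate of $\sum\xi_i$ over $\mathbb Q$. Hence

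$$\operatorname{tr}\big(Z(f)^\ell\,\Pi\big)=0\iff\operatorname{tr}\big(Z(f)\,\Pi\big)=0.\tag{6}$$

*Step 2: the mapping torus is $B\times S^1$.* Let $u\in\{1,a\}$, and choose $\ell$ with $\ell u\equiv1\pmod m$. Put

$$Y_u=(\Sigma\times\mathbb R/\mathbb Z)\big/\big((f(w),z)\sim(w,z+u/m)\big).$$

Since $(w,1/m)\sim(f^\ell(w),0)$, this is the mapping torus of $f^\ell$, with fundamental domain $\Sigma\times[0,1/m]$. Placing $\Lambda$ on one fibre surface, we get

$$Z(Y_u;\Lambda)=\operatorname{tr}\big(Z(f)^\ell\,\Pi\big).\tag{7}$$

The projection $Y_u\to B$ is also a flat principal $\mathbb R/\mathbb Z$-bundle with holonomy $u\psi$. Its horizontal leaves are the fibre surfaces $\Sigma\times\{z\}$. Since $H_1(B)$ is free, there is a closed real 1-form $\omega$ on $B$ whose periods reduce to $u\psi$ modulo $\mathbb Z$. Flat bundles are determined by their holonomy. So $Y_u$ is isomorphic to $B\times S^1$ with the horizontal foliation $dz=\omega$, by an orientation-preserving map.

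Under this isomorphism $\Lambda$ consists of the following curves.

* On each torus $c_i\times S^1$ there is one curve, labelled $e_j$. Its class is $(m,a_i)$, where $a_i=m\int_{c_i}\omega\equiv u\pmod m$.
* On each torus $\gamma_\nu\times S^1$ there are $m/N$ parallel curves, labelled $e_p$ for $\nu=1$ and $e_q$ for $\nu=2$. Their class is $(N,b_\nu)$, where $b_\nu=N\int_{\gamma_\nu}\omega\equiv u\equiv1\pmod N$.

The leaves are transverse to these tori, so all the curves carry the torus framings.

*Step 3: evaluation.* By (P2), with $N$ in place of $m$, the curves on $\gamma_1\times S^1$ insert the operator $E_p^{m/N}=E_p$. This is multiplication by $e_p$ in the 2-TQFT defined by $V$. By (2), the piece $B_1\times S^1$ with this insertion evaluates to a nonzero multiple of $e_p^{\otimes m}$. Likewise $B_2\times S^1$ evaluates to a nonzero multiple of $(e_q^*)^{\otimes m}$, where $e_q^*$ is the coordinate functional.

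Between the two pieces, the $i$-th torus contributes $P_{(m,a_i),j}$. Therefore

$$Z(Y_u;\Lambda)=\kappa\prod_{i=1}^m\big(P_{(m,a_i),j}\big)_{qp}\qquad\text{with }\kappa\ne0.$$

By (P1), this vanishes exactly when $(P_{(m,u),j})_{qp}=0$.

Now compare $u=1$ and $u=a$, using (6) and (7). The nonzero entries of $P_{(m,a),j}$ occupy the same positions as those of $P_{(m,1),j}=E_j$. So $P_{(m,a),j}$ is a nonzero multiple of $E_j$. Being idempotent, it equals $E_j$. ∎

**Lemma 7.3.** *The group $\Gamma(N)$ acts on $V$ by scalars.*

*Proof.* Let $g\in\Gamma(N)$ and $gt=(m,a)$. Then $N\mid m$ and $a\equiv1\pmod N$, so $a\ne0$. Multiplying $g$ on the left by a power of $x(N)$ does not change $\rho(g)$, and lets us assume $m>0$. By Lemma 7.2 and (5), $\rho(g)$ commutes with every $E_j$, so it is diagonal. Since $\Gamma(N)$ is normal, $\rho(g)$ commutes with every $P_{\gamma,j}$.

The curve $c=(1,0)$ bounds a disc in $D^2\times S^1$. Once pushed into the interior, it lies in a ball. By the sphere rule, $P_{c,j}(1)\in k\cdot1$ for every $j$. Since $\sum_jP_{c,j}=\mathrm{id}$, one of the rank-one operators $P_{c,j}$ has image $k\cdot1$. So $1=\sum_je_j$ is an eigenvector of the diagonal matrix $\rho(g)$. Hence $\rho(g)$ is scalar. ∎

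As in [DLN], we pass from a projective to a linear statement using the Schur multiplier. Beyl's theorem [B] states that $H_2(SL_2(\mathbb Z/N);\mathbb Z)$ is $\mathbb Z/2$ if $4\mid N$ and is trivial otherwise.

**Proposition 7.4.** *The group $\Gamma(N)$ acts trivially on $V$.*

*Proof.* By Lemma 7.3, $\Gamma(N)$ acts by a character $\chi$, which is invariant under conjugation by $SL_2(\mathbb Z)$. Consider the inflation–restriction exact sequence

$$\operatorname{Hom}(SL_2(\mathbb Z),k^\times)\to\operatorname{Hom}(\Gamma(N),k^\times)^{SL_2(\mathbb Z)}\to H^2(SL_2(\mathbb Z/N);k^\times).$$

The first map is trivial, because the abelianization $SL_2(\mathbb Z)\to\mathbb Z/12$ factors through $SL_2(\mathbb Z/12)$. The last group has order two by Beyl's theorem, since $k^\times$ is divisible. So there is at most one nontrivial invariant character of $\Gamma(N)$.

One such character is

$$\chi_0(I+NX)=(-1)^{X_{11}+X_{12}+X_{21}}.$$

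Indeed, $N$ is even, so $I+NX\mapsto X\bmod2$ is a homomorphism to the additive group of matrices $\left(\begin{smallmatrix}a&b\\c&a\end{smallmatrix}\right)$ over $\mathbb F_2$. The generators $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ of $SL_2(\mathbb F_2)$ act by sending $(a,b,c)$ to $(a,c,b)$ and to $(a+c,b+c,c)$. Both preserve $a+b+c$.

Finally, $\chi_0(y(N))=-1$ while $\chi(y(N))=1$. Hence $\chi$ is trivial. ∎

## 8. Proofs of Theorems D and B

Let $Z$ now be any 3-TQFT in characteristic zero. Extending scalars, we may assume that $k$ is algebraically closed. In characteristic zero this does not affect semisimplicity.

Write the commutative Frobenius algebra $Z(S^2)$ as a product of local algebras $R_i$. Sawin's decomposition theorem [Sa] says that $Z$ is a direct sum of TQFTs $Z_i$ with $Z_i(S^2)=R_i$. This means that $Z(\Sigma)=\bigoplus_iZ_i(\Sigma)$ for connected $\Sigma$, compatibly with connected cobordisms. In particular, $Z(M)=\sum_iZ_i(M)$ for closed connected $M$.

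*Proof of Theorem D.* If $Z(S^2)$ is semisimple, every $R_i$ is $k$. Apply Propositions 6.1 and 7.4 to each $Z_i$, and take a common multiple of the integers $N$. ∎

The remaining summands are handled by a vanishing result.

**Lemma 8.1.** *Suppose that $R=Z(S^2)$ is local with maximal ideal $\mathfrak m\ne0$. If $M$ and $M'$ are mapping tori of closed connected surfaces, then $Z(M\#M')=0$.*

*Proof.* Let $\varepsilon_R$ be the counit of $R$, and let $[M]\in R$ be the value of $Z$ on $M$ with an open ball removed. Then $Z(M\#M')=\varepsilon_R([M][M'])$.

Write $M=M_f$ with $f\colon\Sigma\to\Sigma$. The cylinder $\Sigma\times[0,1]$ with a ball removed makes $Z(\Sigma)$ an $R$-module, and $Z(f)$ is $R$-linear. The trace formula gives

$$\varepsilon_R(w[M])=\operatorname{tr}\big(w\cdot Z(f)\big)\qquad(w\in R).$$

For $w\in\mathfrak m$ the operator on the right is nilpotent, so its trace is zero. Since $\mathfrak m$ is an ideal and the Frobenius form is nondegenerate, it follows that $\mathfrak m[M]=0$.

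In the same way $\mathfrak m[M']=0$. As $\mathfrak m\ne0$, the element $[M']$ is not a unit, so it lies in $\mathfrak m$. Hence $[M][M']=0$. ∎

*Proof of Theorem B.* The fundamental groups are distinct by Lemma 3.2. For $n\ge4$, apply Theorem C(2).

For $n=3$ it suffices to treat each summand $Z_i$. If $R_i\ne k$, then $Z_i(X_d^3)=0$ for every $d$ by Lemma 8.1. If $R_i=k$, the sphere rule and (1) give

$$Z_i(X_d^3)=\frac{Z_i(M_{A_d})\,Z_i(S^2\times S^1)}{Z_i(S^3)}=\frac{\operatorname{tr}\rho_i(A_d)}{Z_i(S^3)},$$

where $\rho_i$ is the representation on $Z_i(T)$. By Proposition 7.4, $\rho_i$ factors through some $SL_2(\mathbb Z/N)$. By Lemma 3.1, the trace is independent of $d$. ∎

## References

[AS] J. Aramayona, J. Souto, *Rigidity phenomena in the mapping class group*, in Handbook of Teichmüller Theory VI, EMS, 2016.

[BLS] H. Bass, M. Lazard, J.-P. Serre, *Sous-groupes d'indice fini dans SL(n,Z)*, Bull. Amer. Math. Soc. 70 (1964).

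[B] F. R. Beyl, *The Schur multiplicator of SL(2,Z/mZ) and the congruence subgroup property*, Math. Z. 191 (1986).

[DLN] C. Dong, X. Lin, S.-H. Ng, *Congruence property in conformal field theory*, Algebra Number Theory 9 (2015).

[DKNP] D. Đorđević, D. Kosanović, J. Nikolić, Z. Petrić, *Restricted (2+1)-TQFTs supported by thickened and solid tori*, arXiv:2505.21373.

[EP] P. Etingof, D. Penneys, *Rigidity of non-negligible objects of moderate growth in braided categories*, arXiv:2412.17681.

[FM] B. Farb, D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.

[F] L. Funar, *Torus bundles not distinguished by TQFT invariants*, with an appendix by L. Funar and A. Rapinchuk, Geom. Topol. 17 (2013), 2289–2344.

[GPT] S. Gajović, Z. Petrić, S. Telebaković Onić, *A faithful 2-dimensional TQFT*, arXiv:1711.06044.

[K] J. Kock, *Frobenius Algebras and 2D Topological Quantum Field Theories*, Cambridge University Press, 2003.

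[M] J. Mennicke, *Finite factor groups of the unimodular group*, Ann. of Math. 81 (1965).

[NS] S.-H. Ng, P. Schauenburg, *Congruence subgroups and generalized Frobenius–Schur indicators*, Comm. Math. Phys. 300 (2010).

[N] K. Novey, *Failure of ordinary TQFTs to distinguish homotopy type*, arXiv:2610.05480.

[RS] D. Reutter, C. Schommer-Pries, *Semisimple field theories detect stable diffeomorphism*, arXiv:2206.10031.

[Sa] S. Sawin, *Direct sum decompositions and indecomposable TQFTs*, J. Math. Phys. 36 (1995).

[St] P. F. Stebe, *Conjugacy separability of groups of integer matrices*, Proc. Amer. Math. Soc. 32 (1972).

[Z] K. Zsigmondy, *Zur Theorie der Potenzreste*, Monatsh. Math. Phys. 3 (1892).
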